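\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\lag}{lag}

\begin{document}
\title{Lipschitz Models of Ergodic Systems on the $p$-adic Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ergodic systems can be represented by Lipschitz maps of $\Zp$ preserving Haar measure. An aperiodic ergodic transformation $T$ has such a model if and only if its entropy $h(T)$ is finite, and the model can then be taken to be a bi-Lipschitz homeomorphism. The least possible bi-Lipschitz constant satisfies
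\[
e^{2h(T)}\le L_p(T)\le C_p\,e^{2h(T)}.
\]
For totally ergodic systems of small entropy, including the Chacon transformation, it equals $p$ when $p\ge3$ and $4$ when $p=2$. This answers a question of Furno, Kaldybayev and Silva on the metric regularity of weakly mixing, non-mixing maps of $\Zp$. We also show that every modulus of continuity weaker than Lipschitz accommodates all aperiodic systems. The models are built by cutting and stacking balls, with each rearrangement spread along the columns by a sorting network.
\end{abstract}

\maketitle

\section{Introduction}

A map $F:\Zp\to\Zp$ is said to be \emph{$L$-Lipschitz} if
\[
|F(z)-F(z')|\le L\,|z-z'|\qquad(z,z'\in\Zp).
\]
For $L=p^a$, this means that the first $d$ digits of $F(z)$ can be computed from the first $d+a$ digits of $z$. Polynomials are Lipschitz, and so are the shift and the adding machine. We call $F$ a \emph{model} of a measure-preserving system $(X,\mathcal B,\mu,T)$ if $F$ preserves the Haar measure $\lambda$ and $(\Zp,\lambda,F)$ is isomorphic to $(X,\mu,T)$.

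The classical families of $p$-adic maps model very few systems. A measure-preserving $1$-Lipschitz map is an isometry, and if it is ergodic then it is an odometer \cite{AK}. Measure-preserving $C^1$ maps are locally scaling, and their dynamics is governed by Markov shifts \cite{KLPS}. Neither family contains a map that is weakly mixing but not mixing. Furno, Kaldybayev and Silva \cite{FKS} asked how metrically well-behaved such a map of $\Zp$ can be, and they constructed a $3$-Lipschitz example on a compact subset of $\mathbb Z_3$. Their question belongs to a $p$-adic form of the realization problem, which has three parts:
\begin{enumerate}
\item Which ergodic systems have a Lipschitz model?
\item How small can the Lipschitz constant be, in particular for a weakly mixing system that is not mixing?
\item How regular can a model be when it cannot be Lipschitz?
\end{enumerate}

We answer the first and third questions completely. For homeomorphisms we answer the second exactly at small entropy, and up to a factor depending only on $p$ in general.

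\subsection{Main results}

Throughout, $T$ is an aperiodic invertible transformation of a standard probability space, and $h(T)$ is its entropy.

\begin{theorem}\label{thm:main}
If $T$ is ergodic, the following are equivalent.
\begin{enumerate}
\item $h(T)<\infty$.
\item $T$ has a Lipschitz model on $\Zp$.
\item $T$ has a model on $\Zp$ that is a bi-Lipschitz homeomorphism.
\end{enumerate}
\end{theorem}

Let $L_p(T)$ be the least $L$ for which $T$ has a homeomorphic model $F$ with both $F$ and $F^{-1}$ being $L$-Lipschitz. Entropy determines this number up to a bounded factor.

\begin{theorem}\label{thm:constant}
Let $T$ be ergodic with finite entropy.
\begin{enumerate}
\item There is a constant $C_p$, depending only on $p$, such that
\[
e^{2h(T)}\le L_p(T)\le C_p\,e^{2h(T)}.
\]
\item If $T$ is totally ergodic and $h(T)<(\log p)/(24p^7)$, then $L_p(T)=p$ for $p\ge3$, and $L_2(T)=4$.
\end{enumerate}
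\end{theorem}

The Chacon transformation is weakly mixing, is not mixing, and has zero entropy \cite{Chacon}. Hence it is covered by the second part.

\begin{corollary}\label{cor:chacon}
The Chacon transformation is isomorphic to a Haar-preserving homeomorphism of $\Zp$ with bi-Lipschitz constant $p$ if $p\ge3$, and $4$ if $p=2$. No weakly mixing Haar-preserving homeomorphism of $\Zp$ has a smaller constant.
\end{corollary}

The entropy obstruction disappears as soon as the Lipschitz condition is relaxed. Ergodicity is not needed here.

\begin{theorem}\label{thm:modulus}
Let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(t)/t\to\infty$ as $t\to0$. Then every aperiodic $T$ has a homeomorphic model $F$ on $\Zp$ such that, for some constant $C$,
\[
|F^{\pm1}(z)-F^{\pm1}(z')|\le C\,\omega(|z-z'|)\qquad(z\ne z').
\]
\end{theorem}

\subsection{Related work}

The closest earlier work is \cite{FKS}. It develops cutting and stacking with $p$-adic balls, and obtains both the Lipschitz example above and a continuous invertible Chacon-type map. Our construction also stacks balls. It differs in that it starts from an arbitrary system, fills all of $\Zp$, and controls the inverse map. We do not claim that our models of rank-one systems are ``rank one by balls'' in the sense of \cite{FKS}. For the ergodic theory of $1$-Lipschitz maps see \cite{AK}, and for Bernoulli and Markov examples see \cite{WS,KLPS}.

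Models with no prescribed regularity are well understood. Ormes's orbit realization theorem \cite{Ormes}, applied to the odometer, represents every aperiodic ergodic system by a Haar-preserving homeomorphism of $\Zp$. On the two-torus, Lind and Thouvenot \cite{LT} obtained area-preserving homeomorphic models in finite entropy, and Chandgotia and Meyerovitch \cite{CM} removed the entropy assumption. Krieger's generator theorem \cite{Krieger} places every ergodic system of finite entropy inside a full shift, which is bi-Lipschitz, but the resulting measure is in general singular to Haar measure. The necessity of finite entropy goes back to Kushnirenko \cite{Kush}.

Our proof uses three classical tools. The first is the relabeling of tall Rokhlin towers to achieve prescribed frequencies, as in the work of Ornstein \cite{Ornstein} and Alpern \cite{Alpern}. The second is the rearrangeable switching network of Bene\v s \cite{Benes}. The third is the principle of spreading a large change over a long piece of orbit, familiar from the Anosov--Katok method \cite{AnKa}. The upper bound in Theorem~\ref{thm:constant}(1) also uses Austin's weak Pinsker theorem \cite{Austin}.

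\subsection{Main Ideas and Outline of Paper}

In Section~\ref{sec:entropy} we prove the lower bounds. The work lies in the converse. There we need nested partitions of $X$ into $p^n$ sets of exactly equal measure, such that $T$ shifts the depth of these partitions by only a bounded amount.

At stage $k$ we have a permutation of small balls, arranged in columns of height comparable to $p^k$, and a labeling of $X$ by these balls. The labels follow the permutation except at the top of a column, where the last $\ell_k$ digits may jump arbitrarily. To pass to stage $k+1$, we stack $p$ columns and add enough digits to predict the $p$ jumps involved. This gives the recursion
\[
\ell_{k+1}=p\,\ell_k+s_k+k,
\]
where $k$ digits absorb rounding errors and $s_k$ digits record information about $X$.

Performing a predicted jump in one step would cost a Lipschitz constant exponential in $\ell_{k+1}$. Instead, in Section~\ref{sec:towers} we factor the jump and spread it over the top $p^k$ levels of the column. The cost then depends only on $\ell_{k+1}/p^k$. By the recursion, this ratio stays bounded as long as $\sum_k s_k/p^k$ converges, and finite entropy is what allows the series to converge.

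In Section~\ref{sec:labelings} we construct the labelings and carry out the recursive step. Rounding leaves a few balls unused, and we fill them by relabeling a small part of $X$. In Section~\ref{sec:proof} we pass to the limit and prove the main theorems. Section~\ref{sec:applications} contains applications and open questions, and the Appendix contains the factorization lemma.

\subsection{Definitions and Notation}

We identify $\Zp$ with the space of digit sequences $z_1z_2\cdots$, so that $|z-z'|=p^{-d}$ when the longest common prefix has length $d$. Primality plays no role, and $p$ may be any integer at least $2$. We write $W_n$ for the set of words of length $n$, and identify each word with a ball, called an \emph{$n$-ball}. The prefix of length $n$ is denoted by $[\,\cdot\,]_n$. A permutation of $W_n$ acts on longer words and on $\Zp$ by leaving the later digits unchanged, and it preserves $\lambda$.

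For a homeomorphism $F$, let $\lag_d F$ be the least integer $a\ge0$ such that
\[
|F^{\pm1}(z)-F^{\pm1}(z')|\le p^a|z-z'|\quad\text{whenever }|z-z'|=p^{-d},
\]
and put $\lag F=\sup_d\lag_dF$. The bi-Lipschitz constant of $F$ is $p^{\lag F}$. Lag is subadditive under composition, and a permutation of $W_n$ has lag at most $n-1$. We set
\[
a_p=1\quad(p\ge3),\qquad a_2=2.
\]
A function $f$ on $X$ \emph{determines} a function or partition $f'$ \emph{off} a set $E$ if $f'$ agrees outside $E$ with a measurable function of $f$. Null sets are ignored, and logarithms are natural.

\section{Lipschitz Constants and Entropy}\label{sec:entropy}

We begin with the obstructions.

\begin{proposition}\label{prop:lower}
Let $F:\Zp\to\Zp$ preserve $\lambda$, and let $a\ge0$ be an integer.
\begin{enumerate}
\item If $F$ is $p^a$-Lipschitz, then $h(F)\le a\log p$.
\item If $F$ is a homeomorphism with $\lag F\le a$, then $2h(F)\le a\log p$.
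\item If $F$ is a homeomorphism with $\lag F<a_p$, then $F$ is not totally ergodic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P_d$ be the partition into $d$-balls. In case (1), $\mathcal P_{d+aN}$ refines $F^{-j}\mathcal P_d$ for $0\le j\le N$, so $(N+1)h(F,\mathcal P_d)\le(d+aN)\log p$. In case (2) it does so for $|j|\le N$, and $N+1$ can be replaced by $2N+1$. Now let $N\to\infty$ and then $d\to\infty$.

For (3), it suffices to show that $F$ permutes the $1$-balls or the $2$-balls. This is clear if $\lag F=0$. Suppose that $p=2$, that $\lag F=1$, and that $F$ does not permute the $1$-balls. The preimage of each $1$-ball is a union of two $2$-balls and is not a $1$-ball. Hence the four sets $B\cap F^{-1}B'$, with $B,B'\in W_1$, are the four $2$-balls. The same argument for $F^{-1}$ shows that their images $FB\cap B'$ are also the four $2$-balls.
\end{proof}

The next lemma shows that a Bernoulli factor can be added at nearly the cost allowed by Proposition~\ref{prop:lower}(2).

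\begin{lemma}\label{lem:product}
Let $A,b\ge1$ be integers, and suppose that $T_0$ has a homeomorphic model of lag at most $A$. Then the product of $T_0$ with the uniform Bernoulli shift on $p^b$ symbols has one of lag at most $2b+2A$.
\end{lemma}

\begin{proof}
List the coordinates of the two-sided shift on $p$ symbols in the order $0,1,-1,2,-2,\dots$. This gives a model of lag $2$. Its $b$-th power is a model of the shift on $p^b$ symbols, with lag at most $2b$.

Put $r=\lceil 2b/A\rceil$. Identify $\Zp\times\Zp$ with $\Zp$ by alternating $r$ digits of the Bernoulli coordinate with one digit of the other coordinate. Consider two points. In the Bernoulli coordinate, the product map or its inverse moves their first disagreement by at most $2b+\lceil 2b/r\rceil\le2b+A$ positions of the merged sequence. In the other coordinate it moves the first disagreement by at most $A(r+1)\le2b+2A$ positions. The earlier of the two disagreements therefore moves by at most $2b+2A$.
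\end{proof}

\section{Towers of Balls}\label{sec:towers}

\subsection{Tower systems and rerouting}

\begin{definition}
A \emph{tower system} $\cT$ consists of integers $1\le m<n$ and $\tau\ge1$, a permutation $\sigma$ of $W_n$, and a partition of $W_n$ into \emph{columns} $(v,\sigma v,\dots,\sigma^{t-1}v)$ of heights $t\ge\tau$. We require that, for each $1\le i\le\tau$, the words that are $i$-th from the top of their columns form a union of $m$-balls, and that on each of these balls $\sigma$ has the form $uw\mapsto u'w$ with fixed $u,u'\in W_m$.
\end{definition}

We write $\ell=n-m$ and number the levels of a column from $1$, starting at the bottom. The union of the top $\tau$ levels of all columns is the \emph{corridor}. An $m$-ball consisting of tops is a \emph{junction}. If $J$ is a junction, then $\sigma J$ is an $m$-ball consisting of bottoms, and the corridor is the disjoint union of the $m$-balls $\sigma^{i-\tau}J$, over all junctions $J$ and $1\le i\le\tau$.

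The \emph{graph} $\Gamma$ of $\cT$ has vertex set $W_n$. It has an edge $v\to\sigma v$ for each $v$ that is not a top, and, for each junction $J$, an edge from every word of $J$ to every word of $\sigma J$.

The following lemma says that an arbitrary rearrangement at the junctions can be carried out gradually in the corridor.

\begin{lemma}[Rerouting]\label{lem:reroute}
Let $\cT$ be a tower system and let $n'\ge n$. Let $\rho$ be a permutation of $W_{n'}$ that agrees with $\sigma$ outside the junctions and maps each junction $J$ onto $\sigma J$. Put $a=\lceil4(n'-m)/\tau\rceil$, or $a=1$ if $n'-m\le2$. Then there are permutations $g,\gamma$ of $W_{n'}$, which preserve every $m$-ball and are the identity outside the corridor, such that
\[
\sigma':=\sigma g=\gamma\rho\gamma^{-1}.
\]
Moreover, $\lag_d\sigma'\le\lag_d\sigma$ for $d<m$, and $\lag_d\sigma'\le\max(\lag_d\sigma,a)$ for all $d$.
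\end{lemma}

\begin{proof}
On a junction $J$, the map $\sigma^{-1}\rho$ acts on the digits after the $m$-th by a permutation $\pi$ of $W_{n'-m}$. By Lemma~\ref{lem:sort}, we may write $\pi=\pi_\tau\cdots\pi_1$ with $\lag\pi_i\le a$. On the ball $\sigma^{i-\tau}J$, let $g$ act on these digits by $\pi_i$, and let $\gamma$ act by $\pi_{i-1}\cdots\pi_1$. In particular, $\gamma$ is the identity on the lowest level of the corridor. Since $\sigma$ changes only the first $m$ digits in the corridor, we have $\sigma g\gamma=\gamma\rho$ on every level.

If two points do not lie in a common $m$-ball of the corridor, then $g^{\pm1}$ preserves their distance. If they do, then $g^{\pm1}$ changes it by a factor at most $p^a$, while $\sigma$ maps that ball isometrically onto an $m$-ball. Applying these observations to $\sigma g$ and $g^{-1}\sigma^{-1}$ gives the bounds on the lag.
\end{proof}

\subsection{Admissible tower systems}

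A column is a \emph{loop} at a junction $J$ if its top lies in $J$ and its bottom lies in $\sigma J$.

\begin{definition}
A tower system is \emph{admissible of order $k$} if it has the following properties.
\begin{enumerate}
\item $\tau=p^k$, and all heights lie in $[(p+2)p^k,\,p^{k+6}]$.
\item The graph $\Gamma$ is strongly connected.
\item Some junction has two loops whose heights $t,t'$ satisfy $\gcd(t'-t,\,pt)=1$.
\end{enumerate}
\end{definition}

The last property plays the part of the spacer in Chacon's construction, in that it rules out periodicity.

\begin{lemma}\label{lem:start}
There are admissible tower systems of arbitrarily large order with $\ell=2$ and $\lag\sigma\le a_p$.
\end{lemma}

\begin{proof}
Call a tower system \emph{simple} if it has one junction and $\ell=1$, and its $p$ columns consist of $p-1$ short ones of height $t_0\ge2$ and a long one of height $t_1>t_0$, where $\gcd(t_0,p)=1$. Since $(p-1)t_0+t_1=p^n$, the number $t_1$ is coprime to both $p$ and $t_0$.

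There is a simple system with $\tau=1$ and
\[
(n,t_0,t_1)=(2,\,p-1,\,2p-1)\quad(p\ge3),\qquad(n,t_0,t_1)=(3,3,5)\quad(p=2).
\]
Indeed, take two distinct $(n-1)$-balls as the tops and the bottoms, and distribute the other words arbitrarily. Its lag is at most $n-1=a_p$.

A simple system can be restacked as follows. Choose $r\in\{1,2\}$, an integer $\tau'\ge1$ with $\tau+\tau'<t_1$, and integers $\nu_1,\dots,\nu_{p^r}\ge0$ with sum $(p-1)p^r$. Adding $r$ digits cuts each column into $p^r$ subcolumns. Define $\rho$ on $W_{n+r}$ so that its $i$-th cycle runs through the $i$-th long subcolumn and then through $\nu_i$ short ones. Apply Lemma~\ref{lem:reroute}, and cut each cycle of $\sigma'$ just after level $\tau'$ of its long subcolumn. The lowest $\tau'$ levels of the long column avoid the old corridor, so $\sigma'=\sigma$ there. We obtain a tower system with parameters $m'=n$, $n'=n+r$ and $\tau'$. It has one junction, and its heights are $t_1+\nu_it_0$.

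First take $r=1$ and $\nu=(0,\dots,0,p(p-1))$. The result is again simple, with heights $t_1$ and $t_1+p(p-1)t_0$. Here $n'-m=2$, so the lag remains at most $a_p$. Repeat this with $\tau'=1$ until $t_1$ is as large as we wish, and then once more with $\tau'=12$.

Finally, restack with $r=2$, $\nu_1=0$, $\nu_2=1$ and $\tau'=p^k$, where $k$ is the largest integer with $(p+2)p^k\le t_1$. Now $n'-m=3$ and $\tau=12$, so the lag is still at most $a_p$. The heights lie between $t_1$ and $p^3t_1\le p^{k+6}$. As there is only one junction, the graph is strongly connected and every column is a loop. Two of the heights are $t_1$ and $t_1+t_0$, and $\gcd(t_0,pt_1)=1$.
\end{proof}

\section{Labelings}\label{sec:labelings}

A \emph{labeling} by a finite directed graph with vertex set $V$ is a measurable map $f:X\to V$ such that $f(x)\to f(Tx)$ is an edge for almost every $x$. Its \emph{density} is $|V|\max_v\mu(f=v)$.

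Throughout this section, $\cT$ is admissible of order $k$. To count columns modulo $p$, we append one digit, called the \emph{clock}. Let $\widetilde\Gamma$ be the graph on $W_{n+1}$ with an edge $vc\to v'c'$ whenever $v\to v'$ in $\Gamma$, where $c'\equiv c+1\pmod p$ if $v$ is a top, and $c'=c$ otherwise.

Going around a loop advances the clock by one, so $\widetilde\Gamma$ is strongly connected. It has closed walks of the coprime lengths $pt$ and $(p-1)t+t'$. Hence any two of its vertices are joined by walks of every sufficiently large length.

\subsection{Balancing a labeling}

\begin{lemma}\label{lem:balance}
For every $\varepsilon>0$ there is a labeling $\tilde f$ by $\widetilde\Gamma$ of density at most $1+\varepsilon$. If $f$ is a labeling by $\Gamma$ of density at most $D$, we can also arrange that
\[
\mu\bigl([\tilde f]_n\ne f\bigr)\le D-1+\varepsilon.
\]
\end{lemma}

\begin{proof}
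Put $\kappa=1/D$ if $f$ is given. Otherwise put $\kappa=0$ and omit all references to $f$ below. Define
\[
R(v)=p^{-n}-\kappa\,\mu(f=v)\ge0\qquad(v\in W_n).
\]
This measure has mass $1-\kappa$. It is constant along each column, and $R(J)=R(\sigma J)$ for every junction $J$. Every word of $J$ is joined to every word of $\sigma J$, so $R$ is the vertex marginal of a nonnegative circulation on $\Gamma$. Dividing the weight of each edge equally among its $p$ lifts gives a circulation on $\widetilde\Gamma$ with marginal $R(v)/p$ at $vc$.

Fix a vertex $o$ of $\widetilde\Gamma$, and choose $K$ so that any two vertices are joined by a walk of every length at least $K$. A nonnegative circulation is a nonnegative combination of cycles. Suppose $\kappa<1$. We may traverse these cycles in the right proportions and connect them by walks of bounded length. After enlarging $K$, we thus get for each $N\ge K$ a closed walk of length $N$ from $o$ that visits each $vc$ at most
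\begin{equation}\label{eq:walk}
\frac{N\,R(v)}{p(1-\kappa)}+K
\end{equation}
times.

Let $N_0>2K$. By aperiodicity there is a set $Y$ that meets almost every orbit and has return times in $[N_0,2N_0)$. The visits to $Y$ cut the orbits into segments. Partition $Y$ according to the length and the $f$-name of the segment that starts at each point. Split each atom into $p$ parts of proportion $\kappa/p$ and one part of proportion $1-\kappa$.

Over the first $p$ parts, use the $p$ lifts of the $f$-name to $\widetilde\Gamma$. Then change the first $K$ and last $K$ labels so that the walk starts at $o$ and can be followed by $o$. Over the last part, use the closed walk above. This defines a labeling $\tilde f$. Since $\mu(Y)\le1/N_0$, the bound \eqref{eq:walk} gives
\[
\mu(\tilde f=vc)\le\frac{\kappa\,\mu(f=v)+R(v)}p+\frac{3K}{N_0}=p^{-(n+1)}+\frac{3K}{N_0}.
\]
Also $\mu([\tilde f]_n\ne f)\le1-\kappa+2K/N_0$, and $1-\kappa\le D-1$. It remains to take $N_0$ large.
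\end{proof}

\subsection{The recursive step}

A vertex $v0$ of $\widetilde\Gamma$ is an \emph{end} if $v$ is on level $p^{k+1}$ of its column, and a \emph{start} if $v$ is on the next level. By admissibility, the lowest $p^{k+1}+1$ levels of every column lie outside the corridor. The only edge leaving an end goes to the start above it.

An \emph{itinerary} is a walk from a start to the first subsequent end. It consists of $p+1$ \emph{pieces}: the upper part of a column with clock $0$, whole columns with clocks $1,\dots,p-1$, and the lower part of a column with clock $0$. It visits no vertex twice, and its number of vertices is the sum of the heights of its first $p$ columns. It crosses $p$ junctions, each offering $p^\ell$ choices in either direction. Therefore
\begin{equation}\label{eq:count}
\text{at most $p^{p\ell}$ itineraries pass through any given vertex.}
\end{equation}

\begin{proposition}\label{prop:step}
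Let $e\ge2$ and $s\ge0$ be integers, and put $\varepsilon=p^{-e}$. Let $\tilde f$ be a labeling by $\widetilde\Gamma$ of density at most $1+\varepsilon$. Let $B$ be the set of points labeled by a start, and let $\xi:B\to\{1,\dots,p^s\}$ be measurable. Then there is an admissible tower system $\cT'$ of order $k+1$, with
\[
m'=n+1,\qquad\ell'=p\ell+s+e,
\]
and a labeling $f'$ by its graph, of density at most $1+3\varepsilon$, with the following properties.
\begin{enumerate}
\item The permutation $\sigma'$ is obtained from $\cT$ by Lemma~\ref{lem:reroute}, and the corridors of $\cT$ and $\cT'$ are disjoint.
\item The label $f'(x)$ determines $\tilde f(x)$, the least $i\ge0$ with $T^{-i}x\in B$, and $\xi(T^{-i}x)$.
\item We have $[f'(x)]_m=[\tilde f(x)]_m$. If this ball is outside the corridor of $\cT$, then $[f'(x)]_n=[\tilde f(x)]_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n'=m'+\ell'$ and $D=(1+\varepsilon)/(1-\varepsilon)\le1+3\varepsilon$.

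\emph{Step 1: counting.} A \emph{type} is a pair $\zeta=(I,j)$, where $I$ is an itinerary and $1\le j\le p^s$. Let $B_\zeta$ be the set of $x\in B$ whose labels follow $I$ and for which $\xi(x)=j$. We include the types for which $B_\zeta$ is empty. To each type we assign
\[
N_\zeta=1+\bigl\lfloor p^{n'}\mu(B_\zeta)/D\bigr\rfloor
\]
\emph{strands}. For a vertex $v$ of $\widetilde\Gamma$, the measures $\mu(B_\zeta)$ of the types passing through $v$ add up to $\mu(\tilde f=v)$. By \eqref{eq:count}, the number of strands through $v$ is therefore at most
\[
p^{p\ell+s}+\frac{p^{n'}\mu(\tilde f=v)}D\le\varepsilon p^{\ell'}+(1-\varepsilon)p^{\ell'}=p^{\ell'}.
\]
Thus, on each piece, we can give distinct suffixes from $W_{\ell'}$ to the strands passing through it. Each strand becomes a sequence of words of $W_{n'}$ lying over its itinerary, and different strands are disjoint.

\emph{Step 2: the new permutation.} Let $\rho=\sigma$ outside the junctions of $\cT$. Fix a junction $J$ and a clock value $c$. Following the strands defines a partial injection from the words of $W_{n'}$ in $J$ with clock $c$ to those in $\sigma J$ with clock $c+1$. These two sets have the same size, so we can extend the injection to a bijection. This defines $\rho$ on the junctions.

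Every orbit of $\rho$ lies over a walk in $\widetilde\Gamma$. Cut the orbits after each word that lies over an end. Each resulting segment lies over an itinerary, and the strands are among these segments. Let $\sigma'=\gamma\rho\gamma^{-1}$ be given by Lemma~\ref{lem:reroute}. The columns of $\cT'$ are the images of the segments under $\gamma$.

\emph{Step 3: admissibility.} The top $p^{k+1}$ levels of the new columns consist of the $(n+1)$-balls $v0$ with $v$ on one of the lowest $p^{k+1}$ levels of $\cT$. These balls avoid the old corridor, so on them $\gamma$ is the identity and $\sigma'=\sigma$. Hence $\cT'$ is a tower system with $m'=n+1$ and $\tau'=p^{k+1}$, its junctions are the ends, and (1) holds. Each new height is a sum of $p$ old heights, which gives the required bounds.

Since $N_\zeta\ge1$, every itinerary has a new column over it. Any concatenation of itineraries in $\widetilde\Gamma$ lifts to the new graph, with a free choice of the column over each itinerary. Thus the new graph is strongly connected. Let $C,C'$ be the old loops of heights $t,t'$. Consider the itinerary that uses only $C$, and the one that uses $C'$ at clock $1$ and $C$ elsewhere. They give two loops at one new junction, of heights $pt$ and $pt+(t'-t)$. Finally, $\gcd(t'-t,p^2t)=1$.

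\emph{Step 4: the new labeling.} Split $B_\zeta$ into $N_\zeta$ parts of equal measure, one for each strand of type $\zeta$. Each part has measure at most $Dp^{-n'}$. Label the orbit of each of its points, up to the next visit to $B$, by the image of that strand under $\gamma$. The passage from one strand to the next is an edge, because the new junctions allow any change of suffix. So $f'$ is a labeling of density at most $D$. A label identifies its strand and its position in the strand, which gives (2). Property (3) holds because $\gamma$ preserves $m$-balls and is the identity outside the old corridor.
\end{proof}

\section{Construction of the Model: Proof of Main Theorems}\label{sec:proof}

\subsection{Passing to the limit}

Take a system $\cT_{k_*}$ of order $k_*\ge2$ from Lemma~\ref{lem:start}. For $k\ge k_*$, \emph{step $k$} proceeds as follows. We apply Lemma~\ref{lem:balance} to $\cT_k$ with $\varepsilon=p^{-k}$, starting from the labeling $f_k$ if $k>k_*$, and obtain $\tilde f_k$. We then choose $s_k$ and $\xi_k$, and apply Proposition~\ref{prop:step} with $e=k$ to obtain $\cT_{k+1}$ and $f_{k+1}$. The only choices left open are $k_*$ and the pairs $(s_k,\xi_k)$. Setting $\theta_k=\ell_k/p^k$, we have
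\begin{equation}\label{eq:theta}
\theta_{k+1}=\frac2{p^{k_*}}+\sum_{i=k_*}^k\frac{i+s_i}{p^{i+1}}.
\end{equation}

\begin{proposition}\label{prop:limit}
For any such choices, the maps $\sigma_k$ converge uniformly to a $\lambda$-preserving homeomorphism $F$, and
\begin{equation}\label{eq:lag}
\lag_dF\le\max\Bigl(a_p,\ \max_{k_*\le k\le d}\lceil8p\,\theta_{k+1}\rceil\Bigr).
\end{equation}
There is a measure-preserving map $\phi:X\to\Zp$ with $\phi\circ T=F\circ\phi$. For $k>k_*$, there is a set of measure at most $2^{4-k}$ off which $f_k$ is determined by $\phi$, and also by each $f_{k'}$ with $k'>k$.
\end{proposition}

\begin{proof}
The corridor of $\cT_k$ contains at least $p^k$ distinct $m_k$-balls, so $m_k\ge k$. By Lemma~\ref{lem:reroute}, the maps $\sigma_{k+1}^{\pm1}$ and $\sigma_k^{\pm1}$ differ by at most $p^{-m_k}$. Hence both sequences converge uniformly, and their limits are mutually inverse $\lambda$-preserving homeomorphisms. In step $k$ we have $n_{k+1}-m_k=\ell_k+1+\ell_{k+1}\le2\ell_{k+1}$, so the number $a$ in Lemma~\ref{lem:reroute} is at most $\lceil8p\,\theta_{k+1}\rceil$. This step can increase $\lag_d$ only when $d\ge m_k\ge k$, which proves \eqref{eq:lag}.

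For $k>k_*$, put $\Delta_k=\{[\tilde f_k]_{n_k}\ne f_k\}$ and $\Delta_k^*=\bigcup_{i\ge k}\Delta_i$. Then
\[
\mu(\Delta_k)\le3p^{1-k}+p^{-k}\le2^{3-k},\qquad\mu(\Delta_k^*)\le2^{4-k}.
\]
By Proposition~\ref{prop:step}(3), $[f_{k+1}]_{m_k}=[f_k]_{m_k}$ off $\Delta_k$. So there is a map $\phi$, defined almost everywhere, such that
\begin{equation}\label{eq:phi}
[\phi(x)]_{m_k}=[f_k(x)]_{m_k}\qquad(x\notin\Delta_k^*).
\end{equation}
The densities of the $f_k$ tend to $1$. Thus $\phi_*\mu$ gives each $d$-ball mass at most $p^{-d}$, and so $\phi_*\mu=\lambda$. Since $f_k$ is a labeling, $[f_k(Tx)]_{m_k}=[\sigma_kf_k(x)]_{m_k}$. Letting $k\to\infty$ gives $\phi(Tx)=F(\phi(x))$.

Off $\Delta_k^*$, every later $f_{k'}$ determines $f_k$, by repeated use of Proposition~\ref{prop:step}(2). To recover $f_k(x)$ from $\phi(x)$ for $x\notin\Delta_k^*$, look at the ball $[\phi(x)]_{m_{k+1}}$. If it lies in the corridor of $\cT_{k+1}$, it avoids the corridor of $\cT_k$. Then Proposition~\ref{prop:step}(3) and \eqref{eq:phi} give
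\[
f_k(x)=[f_{k+1}(x)]_{n_k}=[\phi(x)]_{n_k}.
\]
Otherwise the same two facts give
\[
f_{k+1}(x)=[f_{k+2}(x)]_{n_{k+1}}=[\phi(x)]_{n_{k+1}},
\]
and this word determines $f_k(x)$.
\end{proof}

It remains to choose the functions $\xi_k$ so that $\phi$ is an isomorphism, while keeping \eqref{eq:theta} small.

\subsection{Systems of finite entropy}

The next lemma gives the cost of recording a partition in the labels.

\begin{lemma}\label{lem:record}
Let $T$ be ergodic, let $\beta$ be a finite partition, and let $\eta>0$. For all sufficiently large $k$, regardless of the earlier choices, we can choose $s_k$ and $\xi_k$ so that
\[
\frac{s_k}{p^{k+1}}\le\frac{3p^6}{\log p}\bigl(h(T,\beta)+\eta\bigr)
\]
and $f_{k+1}$ determines $\beta$ off a set of measure at most $\eta$.
\end{lemma}

\begin{proof}
Put $t=p^{k+7}$, which bounds the lengths of the itineraries in step $k$. By the Shannon--McMillan theorem, for large $k$ there is a family $\mathcal N$ of at most $e^{(2t+1)(h(T,\beta)+\eta)}$ names on $[-t,t]$ whose atoms have total measure at least $1-\eta$. Let $\xi_k(x)$ be the $\beta$-name of $x$ along its itinerary if this is a subword of a member of $\mathcal N$, and a dummy symbol otherwise. There are at most $1+(2t+1)^2|\mathcal N|$ values. For large $k$ we may therefore take $s_k\log p\le3t(h(T,\beta)+\eta)$.

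If the name of a point $y$ on $[-t,t]$ belongs to $\mathcal N$, then the name along the itinerary containing $y$ is recorded. By Proposition~\ref{prop:step}(2), the label $f_{k+1}(y)$ then identifies the atom of $\beta$ containing $y$.
\end{proof}

Later steps erase a little of what has been recorded. We restore the lost information from time to time, at a summable cost.

\begin{proposition}\label{prop:upper}
Let $T$ be ergodic and let $a\ge a_p$ be an integer. If
\[
h(T)<\frac{a\log p}{24p^7},
\]
then $T$ has a homeomorphic model of lag at most $a$.
\end{proposition}

\begin{proof}
By Krieger's theorem \cite{Krieger}, an ergodic system of finite entropy has a finite generator $\alpha$. Let $\psi(\eta)$ be the largest entropy of a probability vector with $|\alpha|+1$ entries, one of which is at least $1-\eta$. Then $\psi(\eta)\to0$ as $\eta\to0$. Given $\delta>0$, choose positive numbers $\eta_0,\eta_1,\dots$ with $\sum_j(\eta_j+\psi(\eta_j))\le\delta$. Choose $k_*$ so large that
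\[
\frac2{p^{k_*}}+\sum_{i\ge k_*}\frac i{p^{i+1}}\le\delta.
\]

We choose indices $k_*<k_0<k_1<\cdots$ such that $2^{4-k_j}\le\eta_{j+1}/2$ and $f_{k_j}$ determines $\alpha$ off a set $E_j$ of measure at most $\eta_j$. We take $s_k=0$ except in the steps $k_j-1$.

For $j=0$, apply Lemma~\ref{lem:record} to $\alpha$ and $\eta_0$, with $k_0$ large. Suppose that $k_j$ and $E_j$ have been chosen. Let $\beta_j$ be the partition consisting of $X\setminus E_j$ and the intersections of $E_j$ with the atoms of $\alpha$. Then $h(T,\beta_j)\le\psi(\eta_j)$, and $f_{k_j}$ and $\beta_j$ together determine $\alpha$ everywhere. Choose $k_{j+1}$ large, and apply Lemma~\ref{lem:record} to $\beta_j$ and $\eta_{j+1}/2$ in step $k_{j+1}-1$. By Proposition~\ref{prop:limit}, $f_{k_{j+1}}$ determines both $f_{k_j}$ and $\beta_j$ off a set of measure at most $2^{4-k_j}+\eta_{j+1}/2\le\eta_{j+1}$. This completes the induction.

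Now $\phi$ determines $\alpha$ off a set of measure at most $\eta_j+2^{4-k_j}$, for every $j$. Hence $\alpha$ is measurable with respect to $\phi$. As $\alpha$ is a generator and $\phi$ is a factor map, $\phi$ is an isomorphism. Finally, \eqref{eq:theta} gives
\[
8p\sup_k\theta_k\le8p\delta+\frac{24p^7}{\log p}\bigl(h(T)+\delta\bigr),
\]
which is less than $a$ for small $\delta$. By \eqref{eq:lag}, $\lag F\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} shows that (1) implies (3), which trivially implies (2). Proposition~\ref{prop:lower}(1) shows that (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Part (2) follows from Proposition~\ref{prop:upper} with $a=a_p$ and Proposition~\ref{prop:lower}(3). The lower bound in (1) is Proposition~\ref{prop:lower}(2).

For the upper bound, put $A=24p^7+1$. If $h(T)\le\log p$, then $L_p(T)\le p^A$ by Proposition~\ref{prop:upper}. Otherwise, let $b\ge1$ be the largest integer with $b\log p<h(T)$. We use two published theorems.
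\begin{itemize}
\item Every ergodic system of positive entropy is isomorphic to the product of a Bernoulli shift and a system of arbitrarily small entropy \cite{Austin}.
\item Bernoulli shifts of equal entropy are isomorphic \cite{Ornstein}.
\end{itemize}
By the first, $T$ has a Bernoulli direct factor of entropy greater than $b\log p$. By the second, the uniform shift on $p^b$ symbols is a direct factor of that Bernoulli shift. So $T$ is the product of this uniform shift and an ergodic system $T_0$ with $0<h(T_0)\le\log p$. In particular, $T_0$ is aperiodic and has a homeomorphic model of lag at most $A$. Lemma~\ref{lem:product} now gives
\[
L_p(T)\le p^{2b+2A}\le p^{2A}e^{2h(T)}.\qedhere
\]
\end{proof}

Corollary~\ref{cor:chacon} follows from Theorem~\ref{thm:constant}(2) and Proposition~\ref{prop:lower}(3), since weakly mixing systems are totally ergodic.

\subsection{Arbitrary aperiodic systems}

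\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
Let $\alpha_1,\alpha_2,\dots$ be increasing finite partitions that generate $\mathcal B$, and fix $k_*$. We will choose indices $k_*<k_1<k_2<\cdots$. In step $k_j$, let $\xi_{k_j}$ be the full $\alpha_j$-name along the itinerary. In all other steps take $s_k=0$. Itineraries in step $k$ have length at most $p^{k+7}$, so we can take
\[
\frac{s_{k_j}}{p^{k_j+1}}\le\frac{p^6\log|\alpha_j|}{\log p}+1.
\]
Then $f_{k_j+1}$ determines $\alpha_j$. By Proposition~\ref{prop:limit}, $\phi$ determines $\alpha_j$ off a set whose measure tends to zero as $j\to\infty$. Hence $\phi$ is an isomorphism.

By \eqref{eq:theta} and \eqref{eq:lag}, there are integers $A_j$, depending on $p$ and $|\alpha_1|,\dots,|\alpha_j|$ but not on the chosen indices, such that $\lag_dF\le A_j$ for $d<k_{j+1}$. Choose $k_j$ so large that $\omega(p^{-d})\ge p^{A_j-d}$ for all $d\ge k_j$. The required inequality then holds with $C=1$ at all distances $p^{-d}$ with $d\ge k_1$. The finitely many remaining distances are covered by enlarging $C$.
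\end{proof}

\section{Applications and Related Problems}\label{sec:applications}

\subsection{Other systems and other Cantor spaces}

Theorem~\ref{thm:constant}(2) applies to every totally ergodic system of zero entropy. Thus weakly mixing rank-one maps, weakly mixing interval exchanges and time-one maps of horocycle flows on compact hyperbolic surfaces all have models on $\Zp$ with the same optimal constant. Theorem~\ref{thm:main} also gives bi-Lipschitz models of the non-Bernoulli $K$-automorphisms of finite entropy.

Since only the tree of balls was used, the theorem transfers to other spaces.

\begin{corollary}
Let $Z$ be the ring of integers of a non-archimedean local field with its Haar measure, or the middle-thirds Cantor set with its natural measure. An aperiodic ergodic system is isomorphic to a measure-preserving bi-Lipschitz homeomorphism of $Z$ if and only if it has finite entropy.
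\end{corollary}

\begin{proof}
Let $q$ be the size of the residue field in the first case, and $q=2$ in the second. Digit expansions identify $Z$ with $\{0,\dots,q-1\}^{\mathbb N}$, with the uniform measure. The metric of $Z$ is comparable to a fixed power of the $q$-adic metric, so the two metrics have the same bi-Lipschitz maps. Apply Theorem~\ref{thm:main} in base $q$.
\end{proof}

\subsection{Additional Questions}

Our results leave the following questions open.
\begin{enumerate}
\item Theorem~\ref{thm:constant} does not give the exact value of $L_p(T)$ at general entropy. Does every ergodic $T$ with $2h(T)<a\log p$ and $a\ge a_p$ have a model of lag $a$?
\item Can the bi-Lipschitz model always be chosen minimal and uniquely ergodic? Lemma~\ref{lem:balance} introduces long stretches with atypical frequencies, so a different balancing step would be needed.
\item Which free ergodic $\mathbb Z^d$-actions can be realized by commuting bi-Lipschitz maps of $\Zp$ preserving Haar measure?
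\end{enumerate}

\appendix
\refstepcounter{section}
\section*{APPENDIX}

We prove the factorization used in Lemma~\ref{lem:reroute}. It is the Bene\v s network \cite{Benes}, with the digit positions arranged in a cycle so that each stage has small lag.

\begin{lemma}\label{lem:sort}
Every permutation $\pi$ of $W_N$ is a product of at most $4N$ permutations of lag at most $1$. Consequently, for each $\tau\ge1$, it is a product of $\tau$ permutations of lag at most $\lceil4N/\tau\rceil$. If $N\le2$, then $\pi$ itself has lag at most $1$.
\end{lemma}

\begin{proof}
The last assertion was noted in the Introduction, so assume $N\ge2$. We first claim that, for any ordering $i_1,\dots,i_N$ of the positions,
\[
\pi=g_1g_2\cdots g_{2N-1},
\]
where $g_j$ and $g_{2N-j}$ change only the digit in position $i_j$, for $1\le j\le N$.

Let $\bar w$ denote the word $w$ with position $i_1$ deleted. Form a bipartite multigraph with an edge from $\bar w$ to $\overline{\pi(w)}$ for each $w\in W_N$. It is $p$-regular, so by K\H onig's theorem it has a proper edge coloring $\chi$ by the $p$ digits. Thus $\pi$ is the composition of the three permutations
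\[
w\longmapsto(\chi(w),\bar w)\longmapsto(\chi(w),\overline{\pi(w)})\longmapsto\pi(w),
\]
where the first entry occupies position $i_1$. The outer two change only that digit. For each value of that digit, the middle one is a permutation of the other $N-1$ digits. The claim follows by induction.

Let $S_1$ exchange the positions $(1\,2)(3\,4)\cdots$, and let $S_2$ exchange the positions $(2\,3)(4\,5)\cdots$. Both have lag at most $1$, and $S=S_1S_2$ permutes the $N$ positions in a single cycle. Choose $i_j$ to be the position to which $S^{j-1}$ moves the last digit. A permutation changing only the digit in position $i_j$ then has the form $S^{j-1}HS^{1-j}$, where $H$ changes only the last digit and hence is an isometry. The product telescopes to
\[
\pi=H_1SH_2S\cdots SH_NS^{-1}H_{N+1}S^{-1}\cdots S^{-1}H_{2N-1}.
\]
There are $2N-2$ factors $S^{\pm1}$, each a product of two maps of lag at most $1$. Absorbing the isometries $H_j$ into adjacent factors proves the first assertion. Grouping consecutive factors proves the second.
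\end{proof}

\end{document}
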